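\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\foa}{\mathfrak{a}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\foq}{\mathfrak{q}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ACl}{\operatorname{ACl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[The affine class group of a faithfully flat extension]
{The affine class group of a faithfully flat extension}
\author{Claude}
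\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Weil divisor of a normal noetherian domain is coaffine
exactly when a certain inclusion of fractional ideals holds.
This gives a short and elementary proof of Brenner's theorem that
the affine class group is unchanged by a faithfully flat extension
which is surjective on divisor classes.
\end{abstract}

\maketitle

\noindent
Mathematics Subject Classification (2020): 13C20; 13B40; 14C20

%===========================================================
\section*{Introduction}

Let $A$ be a normal noetherian domain, and suppose that removing a
hypersurface from $\Spec A$ always leaves an affine scheme.
Then the polynomial ring $A[T]$ has the same property.
Brenner derived this from a theorem on the \emph{affine class group}
$\ACl A$, a quotient of the divisor class group $\Cl A$ which is zero
precisely for the rings with this property.
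The theorem, \cite[Theorem 2.4]{brenner}, says that $\ACl A \cong \ACl A'$
for every faithfully flat extension $A \subseteq A'$ of normal noetherian
domains such that $\Cl A \ra \Cl A'$ is surjective.

The substance of the theorem is that a divisor $D$ is \emph{coaffine}
(all effective divisors in its class have affine complement) if and only if
its pull-back is.
The only earlier proof known to us is the one in \cite{brenner}, which
goes back to \cite[3.2.2, 3.2.3, 3.3.3]{thesis}.
It treats the two implications by different methods.
For ascent it restricts $D$ to the complement $W$ of the base locus,
characterizes coaffineness by the affineness of the morphisms
$W \ra \PP^n_A$ given by linear systems, and returns from $W$ to the
whole scheme by a codimension argument.
For the converse it uses faithfully flat descent of affine morphisms.

We replace all of this by one observation.
If $L(D)$ denotes the fractional ideal of sections of $D$, then
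$$ D \mbox{ is coaffine} \quad \Longleftrightarrow \quad
L(D)^n \subseteq L(-D)\, L((n+1)D) \ \mbox{ for some } n \geq 1 \, . $$
A faithfully flat extension preserves and reflects inclusions of modules,
so both implications follow at once.

In the first section we recall the definitions.
In the second section we prove the equivalence above
(Proposition \ref{criterion}).
Our starting point is Nagata's classical test for affineness by the
ideal transform, see \cite{nagata} and \cite[\S 1.4]{thesis};
we include its short proof.
In the third section we deduce the theorem (Theorem \ref{main}).
The last, formal step from coaffine divisors to the affine class group
is the same as in \cite{brenner}, but no result of that paper is assumed.

%===========================================================
\section{Definitions}

We fix a normal noetherian domain $A$ with quotient field $K$
and put $X=\Spec A$.
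All divisors are Weil divisors, and $(s)$ is the divisor of
$s \in K^\times$. To a divisor $D$ belongs the finitely generated
reflexive $A$-module
$$ L(D)=\{ s \in K^\times :\, D+(s) \geq 0 \} \cup \{0\} \, . $$
Products and powers of submodules of $K$ are formed inside $K$.
Directly from the definition we have
\begin{equation}
\label{rules}
L(D)\,L(E) \subseteq L(D+E) \qquad \mbox{and} \qquad
L(D+(s))=s^{-1}L(D) \, .
\end{equation}
The following notions are those of \cite[\S 1]{brenner}.

\begin{definition}
A divisor $D$ on $X$ is
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item
\emph{coaffine}, if $X-\Supp E$ is affine whenever $E$ is effective and
linearly equivalent to $D$;
\item
\emph{strongly coaffine}, if all multiples $nD$, $n \in \ZZ$, are coaffine;
\item
\emph{affine trivial}, if adding $D$ takes strongly coaffine divisors
to strongly coaffine divisors.
\end{enumerate}
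The \emph{affine class group} $\ACl A$ is the quotient of $\Cl A$ by the
affine trivial classes.
\end{definition}

\begin{remark}
The three properties depend only on the class of $D$.
The affine trivial classes form a subgroup, because the set of strongly
coaffine classes is stable under $E \mapsto -E$.
In \cite{brenner} the multiples in (ii) are also allowed to be trivial.
On an affine scheme this makes no difference: an effective principal
divisor $(f)$ has the affine complement $\Spec A_f$, so principal
divisors are coaffine.
\end{remark}

%===========================================================
\section{A criterion for coaffine divisors}

We begin with Nagata's test, written for the complement of a divisor.

\begin{lemma}
\label{test}
Let $E$ be an effective divisor. Then $U=X-\Supp E$ is affine if and only if
$1 \in L(-E)\, L((n+1)E)$ for some $n \geq 1$.
\end{lemma}
\begin{proof}
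The ideal $\foa=L(-E)$ has zero set $\Supp E$.
By normality, $B=\Gamma(U,\OO_X)$ consists of the rational functions
with poles only along $E$, so it is the ascending union of the $L((n+1)E)$.
Thus the stated condition means $\foa B=B$.

For $0 \neq f \in \foa$ we have $A \subseteq B \subseteq A_f$,
hence $B_f=A_f$. Therefore the canonical morphism $j:U \ra \Spec B$ is an
isomorphism over each $\Spec B_f$. As the sets $\Spec A_f$ cover $U$,
it identifies $U$ with $\Spec B-V(\foa B)$.
Now $U$ is affine if and only if $j$ is an isomorphism, that is,
if and only if $\foa B=B$.
\end{proof}

\begin{proposition}
\label{criterion}
A divisor $D$ is coaffine if and only if for some $n \geq 1$
\begin{equation}
\label{inclusion}
L(D)^n \subseteq L(-D)\, L((n+1)D) \, .
\end{equation}
\end{proposition}
\begin{proof}
Write $J_n$ for the right hand side.
The effective divisors in the class of $D$ are the $E=D+(s)$ with
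$0 \neq s \in L(D)$, and (\ref{rules}) gives
$L(-E)\,L((n+1)E)=s^{-n}J_n$.
So by Lemma \ref{test}
\begin{equation}
\label{section}
X-\Supp\,(D+(s)) \mbox{ is affine} \quad \Longleftrightarrow \quad
s^n \in J_n \mbox{ for some } n \geq 1 \, .
\end{equation}
In particular (\ref{inclusion}) implies that $D$ is coaffine.

Conversely, let $D$ be coaffine and let $s_1,\ldots,s_r$ be non-zero
generators of $L(D)$.
By (\ref{section}) there are $n_i \geq 1$ with $s_i^{n_i} \in J_{n_i}$.
Put $n=n_1+\ldots+n_r$.
In a monomial of degree $n$ in $s_1,\ldots,s_r$, some $s_i$ has exponent
at least $n_i$. By (\ref{rules}) the monomial then lies in
$J_{n_i}L(D)^{n-n_i} \subseteq J_n$.
These monomials generate $L(D)^n$.
\end{proof}

\begin{example}
Suppose that $kD$ is principal, $k \geq 2$.
Then $L(-D)\,L(kD)=L((k-1)D)$, and this module contains $L(D)^{k-1}$.
So (\ref{inclusion}) holds with $n=k-1$.
\end{example}

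\begin{remark}
In the graded ring $R=\bigoplus_{n \in \ZZ}L(nD)$, condition
(\ref{section}) says that $s \in R_1$ is nilpotent modulo the ideal
$R_{-1}R$, and the second half of the proof is the familiar argument that
a finitely generated ideal of nilpotent elements is nilpotent.
This also explains why the sections with affine complement, together
with zero, form a submodule.
A linearity statement of this kind was proved by Borelli \cite{borelli}
by means of Serre's criterion; for Weil divisors compare
\cite[Lemma 2.1]{brenner}.
\end{remark}

%===========================================================
\section{Faithfully flat extensions}

Let $A \subseteq A'$ be a flat extension of normal noetherian domains,
with quotient fields $K \subseteq K'$ and morphism $p:\Spec A' \ra \Spec A$.
For an $A$-submodule $M \subseteq K$, flatness identifies
$M \otimes_A A'$ with $MA' \subseteq K'$.

We recall the pull-back of a divisor $D$.
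If $\foq$ is a prime of height one in $A'$, then $\fop=\foq \cap A$ has
height at most one by going down.
So $D=(f)$ on $\Spec A_\fop$ for some $f \in K^\times$, and the
coefficient of $p^*D$ at $\foq$ is the order of $f$ at $\foq$.
This defines a homomorphism $p^*:\Cl A \ra \Cl A'$, and one has the
standard formula
\begin{equation}
\label{basechange}
L(p^*D)=L(D)A' \, .
\end{equation}
Indeed, dualizing a finitely generated module commutes with flat base change,
so both sides are reflexive.
Hence it is enough to compare them at the primes $\foq$ of height one,
and there both are $f^{-1}A'_\foq$.

\begin{theorem}[Brenner]
\label{main}
Let $A \subseteq A'$ be a faithfully flat extension of normal noetherian
domains.
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item
A divisor $D$ of $A$ is coaffine if and only if $p^*D$ is coaffine.
\item
If $p^*:\Cl A \ra \Cl A'$ is onto, then it induces an isomorphism
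$\ACl A \cong \ACl A'$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i). Fix $n$ and write $M \subseteq N$ for the inclusion
(\ref{inclusion}) for $D$.
By (\ref{basechange}), the corresponding inclusion for $p^*D$ is
$MA' \subseteq NA'$.
The two are equivalent by faithful flatness, since
$((M+N)/N) \otimes_A A'=(MA'+NA')/NA'$.
Now apply Proposition \ref{criterion}.

(ii). By (i), applied to all multiples, a divisor $E$ is strongly coaffine
if and only if $p^*E$ is.
As $p^*$ is onto, the strongly coaffine classes of $A'$ are exactly the
$p^*E$ with $E$ strongly coaffine.
Therefore $p^*D$ is affine trivial if and only if $p^*(D+E)$ is strongly
coaffine for all these $E$.
By (i) again, this holds if and only if $D+E$ is strongly coaffine for all
these $E$, that is, if and only if $D$ is affine trivial.
So the kernel of the surjection $\Cl A \ra \Cl A' \ra \ACl A'$ is the
subgroup of affine trivial classes.
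\end{proof}

We finish with the statement from which we started,
\cite[Cor. 2.5 and 2.7]{brenner}.

\begin{corollary}
For a normal noetherian domain $A$ we have $\ACl A \cong \ACl A[T]$.
All hypersurfaces in $\Spec A[T]$ have affine complement if and only if
all hypersurfaces in $\Spec A$ do.
\end{corollary}
\begin{proof}
The ring $A[T]$ is normal and free over $A$, and
$\Cl A \ra \Cl A[T]$ is bijective, see \cite[Prop. II.6.6]{hartshorne}.
So Theorem \ref{main} (ii) gives the first assertion.
All hypersurfaces have affine complement exactly when all divisor classes
are coaffine, so Theorem \ref{main} (i) gives the second.
\end{proof}

%===========================================================
\end{document}
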